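\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\du}{\mathsf{d}_{\circ}}
\newcommand{\dr}{\mathsf{d}_{\circ}^{r}}
\newcommand{\cl}{\mathsf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{A_{\circ}(n,r,d)}
\newcommand{\red}{\operatorname{red}(n,r,d)}

\begin{document}

\title{The Capacity and Redundancy of\\ Multipermutation Codes in the Ulam Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the capacity of $r$-regular multipermutation codes of length $n$ and Ulam distance $d$. It equals $(1-\rho)(1-\delta)$, where $r=n^{\rho+o(1)}$ and $d/n\to\delta$, which closes the gap between the bounds of Farnoud and Milenkovic. For a fixed number of ranks, we find the exact relative distance at which the rate vanishes. We then determine the optimal redundancy within a logarithmic factor for all parameters. For fixed $d\ge2$ we show that it is $\Theta(\log n)$ for every $r<n$, although a ball of radius one may be exponentially large. Finally, we construct codes that approach capacity and can be encoded and decoded in polynomial time.
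\end{abstract}

\section{Introduction}

Coding with the rearrangements of a fixed multiset goes back to Slepian~\cite{slepian}. Much of the current interest in it comes from rank modulation~\cite{jiang}, in which a flash memory stores data in the order of its cell charges. A large change in the charge of one cell moves that cell to a distant place in the order. Such an error is a \emph{translocation}, and the Ulam distance counts translocations. Farnoud, Skachek, and Milenkovic~\cite{fsm} introduced this model and showed that permutation codes of relative Ulam distance $\delta$ have capacity $1-\delta$.

A device with few charge levels is used more efficiently if several cells share a rank~\cite{engad}. Farnoud and Milenkovic~\cite{fm} therefore studied the Ulam distance for $n$ cells divided into $m$ ranks of $r$ cells each, where the writer has no control over the order inside a rank. With $\rho=\lim\log r/\log n$ and $\delta=\lim d/n$, they bounded the capacity of codes of distance $d$ by
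\begin{equation}
(1-2\rho)(1-\delta)\le\mathcal{C}_{\circ}(r,d)\le(1-\rho)(1-\delta).\label{eq:old}
\end{equation}
The lower bound is vacuous for $\rho\ge1/2$. Their interleaving constructions reach the upper bound in certain cases with $\delta=0$. For $r\ge2$, these constructions have redundancy at least linear in $n$, even when $d$ is fixed.

To our knowledge, the gap in~(\ref{eq:old}) has not been narrowed since. For $r=1$, further bounds appear in~\cite{gologlu,wang,abiad}. Also for $r=1$, Goldenberg, Habib, and Karthik~\cite{ghk}, building on~\cite{gw}, constructed efficient codes of positive rate and relative distance close to one, decodable up to a quarter of the distance. They asked for explicit codes with the parameters of random codes and for a larger decoding radius. For $r\ge2$, Kong and Hagiwara~\cite{kh,kong} studied ball sizes, and Wang et al.~\cite{wang} and Wu et al.~\cite{wu} constructed deletion codes with logarithmic redundancy. These multipermutation results concern deletions from the \emph{word of ranks}. That is a different channel from the one in~\cite{fm}, as Remark~\ref{rem:other} explains.

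Here we show that the upper bound in~(\ref{eq:old}) is the capacity for all $\rho$ and $\delta$. This follows from an estimate of the largest code size that holds for all $n$, $r$, and $d$ (Theorem~\ref{thm:cap}). We then treat two regimes that the capacity does not describe. If $m$ is fixed, exponentially large codes exist if and only if $\delta<(1-1/m)^{2}$ (Theorem~\ref{thm:threshold}). If $d$ is small, the quantity of interest is the redundancy. Writing $s=d-1$, we prove that it is always $\Omega(s\log(nm/s))$ and at most $s\log m+O(s\log^{2}(2n/s))$ (Theorem~\ref{thm:red}), and that it is $\Theta(\log n)$ for fixed $d$, uniformly in $r$ (Theorem~\ref{thm:fixed}). Lastly, we approach capacity with polynomial-time codes (Theorem~\ref{thm:explicit}). For $r=1$ these have rate $1-\delta-\varepsilon$ and correct $\delta n/2$ translocations, which answers the two questions of~\cite{ghk} up to an arbitrarily small $\varepsilon$.

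Section~\ref{sec:prelim} fixes notation and describes the distance directly in terms of ranks. Section~\ref{sec:bounds} contains the bounds, and Section~\ref{sec:constr} contains two constructions with their decoders. Section~\ref{sec:concl} states what remains open.

\section{Preliminaries and Notation\label{sec:prelim}}

\subsection{Multipermutations and codes}

Let $[n]=\{1,\dots,n\}$, and let $\log$ denote the binary logarithm. Throughout, $n=mr$ with $m\ge2$, and $1\le d\le n$. We write $\M$ for the set of words $x\in[m]^{n}$ in which every symbol occurs $r$ times. The symbol $x_{i}$ is the \emph{rank} of cell $i$. For $j\ge0$, let
\[
L_{j}(x)=\{i\in[n]:x_{i}\le j\}.
\]
Let $\cl(x)$ be the set of permutations that list the cells in nondecreasing order of rank. When $x$ is written, the memory may hold any member of $\cl(x)$.

The Ulam distance $\du(\pi,\pi')$ of two permutations is $n$ minus the length of their longest common subsequence. As in~\cite{fm}, for $x,y\in\M$ we set
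\[
\dr(x,y)=\min\{\du(\pi,\pi'):\pi\in\cl(x),\ \pi'\in\cl(y)\}.
\]
This function need not satisfy the triangle inequality. A code is a subset of $\M$. It \emph{corrects $t$ translocations} if every codeword $x$ can be recovered from any permutation within Ulam distance $t$ of a member of $\cl(x)$. This holds exactly when its minimum distance is at least $2t+1$~\cite{fm}.

Let $\A$ be the largest size of a code with minimum distance at least $d$. The capacity and the optimal redundancy are
\begin{align*}
\mathcal{C}_{\circ}(r,d)&=\lim_{n\to\infty}\frac{\log\A}{\log n!},\\
\red&=\log|\M|-\log\A.
\end{align*}
For $1\le k\le n$, we use the standard estimates
\begin{equation}
\frac{n!}{(n-k)!}\ge\Bigl(\frac{n}{e}\Bigr)^{k},\qquad\sum_{i\le k}\binom{n}{i}\le\Bigl(\frac{en}{k}\Bigr)^{k}.\label{eq:std}
\end{equation}

\subsection{Concordant sets and the Ulam distance}

A set $S\subseteq[n]$ is \emph{concordant} for $x,y\in\M$ if it contains no cells $i,i'$ with $x_{i}<x_{i'}$ and $y_{i}>y_{i'}$.

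\begin{lem}\label{lem:conc}
The largest concordant set for $x$ and $y$ has size $n-\dr(x,y)$. If $S$ is concordant, then the sets $L_{j}(x)\cap S$ and $L_{j}(y)\cap S$, $j\ge0$, together form a chain under inclusion.
\end{lem}
\begin{IEEEproof}
Both $x$ and $y$ are nondecreasing along a common subsequence of $\pi\in\cl(x)$ and $\pi'\in\cl(y)$, so its cells form a concordant set. Conversely, sort a concordant set $S$ lexicographically by $(x_{i},y_{i})$. Both $x$ and $y$ are nondecreasing along the resulting list. By inserting the other cells, we can thus extend the list to a member of $\cl(x)$, and also to a member of $\cl(y)$. All sets in the second claim are prefixes of this list.
\end{IEEEproof}

For example, $\{i:y_{i}-x_{i}\in\{0,1\}\}$ is always concordant, because on this set $x_{i}<x_{i'}$ implies $y_{i}\le x_{i}+1\le y_{i'}$.

A \emph{staircase} in $[b]^{2}$ is a maximal chain in the coordinatewise order. Each staircase has $2b-1$ points, and there are $\binom{2b-2}{b-1}\le4^{b}$ staircases. If $S$ is concordant, the points $(x_{i},y_{i})$, $i\in S$, lie on a staircase in $[m]^{2}$.

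\begin{rem}\label{rem:other}
Choose one cell from each rank of $x$. Move the cell of rank $1$ to rank $m$, and decrease the ranks of the other chosen cells by one. By the example above, this gives $r^{m}$ words at distance one from $x$. In contrast, at most $n^{2t}$ words of $\M$ share a subsequence of length $n-t$ with the word $x$. In the other direction, $1212\cdots12$ and $2121\cdots21$ share a subsequence of length $n-1$ but have $\dr=n/2$. Hence neither $\dr$ nor the deletion distance of rank words is bounded by a function of the other.
\end{rem}

\section{Bounds on Size and Redundancy\label{sec:bounds}}

We use Gilbert's greedy argument in the following form. If $Y$ is uniform on $\M$ and $P(\dr(x,Y)<d)\le p$ for all $x\in\M$, then $\A\ge1/p$.

\subsection{The capacity}

The lower bound in~(\ref{eq:old}) is obtained by counting ordered common subsequences. A nearby word is then counted once for each way of ordering its tied cells. Counting staircases avoids this loss.

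\begin{lem}\label{lem:gv}
(Gilbert--Varshamov bound) Let $k=n-d+1$ and $b=\min\{m,k\}$. Then
\[
\A\ge\Bigl(\frac{bk}{240n}\Bigr)^{k}.
\]
\end{lem}
\begin{IEEEproof}
Let $g:[m]\to[b]$ be nondecreasing and take each value at most $\lceil m/b\rceil\le2m/b$ times. In any word of $\M$, at most $2n/b$ cells then have their rank in a given fiber of $g$.

Fix $x\in\M$. If $\dr(x,Y)<d$, there is a concordant set $S$ of size $k$. The points $(g(x_{i}),g(Y_{i}))$, $i\in S$, lie on some staircase $\Gamma$ in $[b]^{2}$. For a fixed $\Gamma$, the number of pairs $(i,v)\in[n]\times[b]$ with $(g(x_{i}),v)\in\Gamma$ is at most $(2b-1)\cdot2n/b<4n$. Among them there must be $k$ pairs, with distinct cells $i$, for which $g(Y_{i})=v$.

Generate $Y$ from a uniformly random ordering of the cells. Each condition $g(Y_{i})=v$ confines cell $i$ to at most $2n/b$ positions. By~(\ref{eq:std}), $k$ such conditions on distinct cells hold with probability at most
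\[
\Bigl(\frac{2n}{b}\Bigr)^{k}\frac{(n-k)!}{n!}\le\Bigl(\frac{2e}{b}\Bigr)^{k}.
\]
Since $b\le k$, the union bound gives
\[
P(\dr(x,Y)<d)\le4^{b}\binom{4n}{k}\Bigl(\frac{2e}{b}\Bigr)^{k}\le\Bigl(\frac{32e^{2}n}{bk}\Bigr)^{k},
\]
and $32e^{2}<240$.
\end{IEEEproof}

\begin{thm}\label{thm:cap}
With $k=n-d+1$ and $b=\min\{m,k\}$, we have
\begin{equation}
\Bigl(\frac{k}{240n}\Bigr)^{k}b^{k}\le\A\le b^{k}.\label{eq:size}
\end{equation}
Consequently,
\begin{equation}
k\log m-8n\le\log\A\le k\log m,\label{eq:logsize}
\end{equation}
and for all $\rho,\delta\in[0,1]$,
\[
\mathcal{C}_{\circ}(r,d)=(1-\rho)(1-\delta).
\]
\end{thm}
\begin{IEEEproof}
The lower bound in~(\ref{eq:size}) is Lemma~\ref{lem:gv}. The upper bound combines the Singleton bounds of~\cite{fm,fsm}. Indeed, $[k]$ is not concordant for two distinct codewords, so their restrictions to $[k]$ differ, and $\A\le m^{k}$. Likewise, if we pick one member of $\cl(x)$ for each codeword $x$, the chosen permutations order $[k]$ differently. So $\A\le k!\le k^{k}$.

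Since $b\ge mk/n$, the lower bound gives
\[
\log\A\ge k\log m-k\log(240n^{2}/k^{2}).
\]
The subtracted term increases with $k$ on $(0,n]$, so it is at most $n\log240<8n$. This proves~(\ref{eq:logsize}). Now divide by $\log n!\sim n\log n$, and use $k/n\to1-\delta$ and $\log m/\log n\to1-\rho$.
\end{IEEEproof}

The theorem is informative for $\rho=1$ as well. Taking $d=1$ in~(\ref{eq:logsize}) gives $\log|\M|=n\log m-O(n)$. Hence $\log\A/\log|\M|\to1-\delta$ whenever $m\to\infty$, however slowly.

\subsection{A fixed number of ranks}

In the Hamming metric, the rate for fixed $m$ vanishes at relative distance $1-1/m$; see~\cite{luo} for the Plotkin-type bound. In the Ulam metric, the corresponding point turns out to be
\[
\delta_{m}=(1-1/m)^{2}.
\]

\begin{lem}\label{lem:plotkin}
(Plotkin bound) There is $c_{m}>0$, depending only on $m$, such that for every integer $0\le\ell\le n$ with $d+c_{m}\ell>\delta_{m}n$,
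\[
\A\le\frac{m^{\ell}d}{d+c_{m}\ell-\delta_{m}n}.
\]
\end{lem}
\begin{IEEEproof}
The quadratic form
\begin{align*}
Q(v)&=\sum_{a=1}^{m}v_{a}^{2}+\sum_{a=1}^{m-1}v_{a}v_{a+1}\\
&=\frac{1}{2}\Bigl(v_{1}^{2}+v_{m}^{2}+\sum_{a=1}^{m-1}(v_{a}+v_{a+1})^{2}\Bigr)
\end{align*}
is positive definite. For $u=(1/m,\dots,1/m)$ we have $Q(u)=1-\delta_{m}$. Let $c_{m}=\min_{a}Q(e_{a}-u)>0$, where the $e_{a}$ are the standard unit vectors.

An optimal code contains $M\ge\A/m^{\ell}$ words that agree on the first $\ell$ cells. Draw $X$ and $Y$ independently and uniformly from these words, and let $p_{i}\in\mathbb{R}^{m}$ be the distribution of $X_{i}$. Every word is $r$-regular, so $\sum_{i}p_{i}=nu$. Let $N$ count the cells with $Y_{i}-X_{i}\in\{0,1\}$. Then
\begin{align*}
E[N]=\sum_{i}Q(p_{i})&=nQ(u)+\sum_{i}Q(p_{i}-u)\\
&\ge(1-\delta_{m})n+c_{m}\ell.
\end{align*}
The cells counted by $N$ form a concordant set, so $N\le n-d$ unless $X=Y$. Thus $E[N]\le n-d+d/M$. Comparing the two estimates proves the lemma.
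\end{IEEEproof}

\begin{thm}\label{thm:threshold}
Fix $m$, and let $n\to\infty$ with $d/n\to\delta$. If $\delta<\delta_{m}$, then $\log\A=\Theta(n)$. If $\delta\ge\delta_{m}$, then $\log\A=o(n)$.
\end{thm}
\begin{IEEEproof}
If $\delta\ge\delta_{m}$, Lemma~\ref{lem:plotkin} with $\ell=\lceil\varepsilon n\rceil$ gives $\A=O(m^{\varepsilon n})$ for each fixed $\varepsilon\in(0,1)$.

Let $\delta<\delta_{m}$, fix $x\in\M$, and let $Y$ be uniform on $[m]^{n}$. The number of cells $i$ with $(x_{i},Y_{i})$ on a given staircase is a sum of independent indicators. Its mean is $r(2m-1)/m=(1-\delta_{m})n$. For large $n$, Hoeffding's inequality shows that it exceeds $n-d$ with probability at most $\exp(-2n(\delta_{m}-d/n)^{2})$. Moreover, $P(Y\in\M)\ge(n+1)^{-m}$, since the balanced composition is the most likely one. Conditioning on $Y\in\M$ and summing over staircases, we obtain
\[
\A\ge(4n+4)^{-m}\exp\bigl(2n(\delta_{m}-d/n)^{2}\bigr).
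\]
Together with $\A\le m^{n}$, this proves the first claim.
\end{IEEEproof}

For $m=2$, Lemma~\ref{lem:conc} shows that $\dr$ is half the Hamming distance. Finding the exact rate below the threshold therefore includes the rate--distance problem for binary codes.

\subsection{The redundancy}

In this subsection, $s=d-1\ge1$.

\begin{lem}\label{lem:anticode}
(Anticode bound) We have
\[
\red\ge\max\Bigl\{s\log\frac{m}{e},\ \frac{s}{25}\log\frac{nm}{s}\Bigr\}.
\]
\end{lem}
\begin{IEEEproof}
Suppose that all distances within $\mathcal{K}\subseteq\M$ are at most $s$. After a random relabeling of the cells, $\mathcal{K}$ meets a code $C$ of distance $d$ in at most one word, and in $|\mathcal{K}||C|/|\M|$ words on average. Hence $\red\ge\log|\mathcal{K}|$, which is the code--anticode bound~\cite{delsarte}.

First let $\mathcal{K}$ consist of the words that are nondecreasing on the cells $s+1,\dots,n$. They correspond bijectively to the words of $[m]^{s}$ that use no symbol more than $r$ times. Reading a fixed word of $\M$ at an ordered $s$-tuple of distinct cells produces such a word, and produces each one at most $r^{s}$ times. So $|\mathcal{K}|\ge(m/e)^{s}$ by~(\ref{eq:std}). Also $|\mathcal{K}|\ge m^{\min\{s,r\}}$. Using the first estimate for $m\ge3$ and the second for $m=2$, we get $\red\ge(s/12)\log m$.

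Next we show that $\red\ge s\log(r/s)$, which is trivial for $s>r$. For $s\le r$, fix the cells of ranks $3,\dots,m$ and $r-s$ of the cells of rank $1$. This leaves $\binom{r+s}{s}\ge(r/s)^{s}$ words. For any two of them, deleting the at most $s$ cells of $L_{1}(x)\setminus L_{1}(y)$ leaves a concordant set.

The lemma follows from $\log(nm/s)=2\log m+\log(r/s)$.
\end{IEEEproof}

By Remark~\ref{rem:other}, Gilbert's argument cannot give a redundancy below $m\log r$, which is $n/2$ for $r=2$. We therefore count only coarse images of the words in a ball, one resolution at a time. The next lemma iterates the random-ordering argument by which K\"orner, Pilotto, and Simonyi~\cite{kps} compare the fractional and local chromatic numbers of a graph.

\begin{lem}\label{lem:local}
Let $f_{0},\dots,f_{h+1}$ be maps on $\M$, with $f_{0}$ injective and $f_{h+1}$ constant. Suppose that for all $x\in\M$ and $0\le\ell\le h$, the set
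\[
F_{\ell}(x)=\{f_{\ell}(y):\dr(x,y)\le s,\ f_{\ell+1}(y)=f_{\ell+1}(x)\}
\]
has at most $N_{\ell}$ elements. Then $\red\le\sum_{\ell=0}^{h}\log N_{\ell}$.
\end{lem}
\begin{IEEEproof}
Order the range of each $f_{\ell}$ uniformly at random, independently for different $\ell$. Keep $x$ if $f_{\ell}(x)$ is the first element of $F_{\ell}(x)$ for every $\ell$. Each word is kept with probability at least $1/\prod_{\ell}N_{\ell}$.

Suppose that $x\ne y$ and $\dr(x,y)\le s$. Take the largest $\ell$ with $f_{\ell}(x)\ne f_{\ell}(y)$. Both values belong to $F_{\ell}(x)$ and to $F_{\ell}(y)$, so $x$ and $y$ are not both kept. The kept words thus form a code of distance at least $d$.
\end{IEEEproof}

We apply the lemma to the binary digits of the ranks. Passing to the first digit at which two words differ is also a step in the analysis of~\cite{ghk}.

\begin{thm}\label{thm:red}
Let $s=d-1\ge1$ and $h=\lceil\log\min\{m,n/s\}\rceil$. Then
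\begin{multline*}
\max\Bigl\{s\log\frac{m}{e},\ \frac{s}{25}\log\frac{nm}{s}\Bigr\}\le\red\\
\le s\log m+2(h+1)s\log\frac{en}{s}.
\end{multline*}
\end{thm}
\begin{IEEEproof}
The lower bound is Lemma~\ref{lem:anticode}. For $0\le\ell\le h$, let $f_{\ell}(x)$ be the list of the sets $L_{j}(x)$ for which $2^{\ell}$ divides $j$, and let $f_{h+1}$ be constant. Fix $x$. For each $y$ with $\dr(x,y)\le s$, there is a concordant set $S$ whose complement $D$ has size $s$.

Let $\ell<h$, and suppose that $f_{\ell+1}(y)=f_{\ell+1}(x)$. For each odd multiple $j$ of $2^{\ell}$, consider
\[
X_{j}=L_{j}(x)\setminus L_{j}(y),\qquad Y_{j}=L_{j}(y)\setminus L_{j}(x).
\]
These sets have equal size. By the chain property in Lemma~\ref{lem:conc}, one of them is contained in $D$. Both lie in the block $L_{j+2^{\ell}}(x)\setminus L_{j-2^{\ell}}(x)$, and the blocks for different $j$ are disjoint. Hence $\bigcup_{j}(X_{j}\cup Y_{j})$ has at most $2s$ cells. Given $x$, this union determines $f_{\ell}(y)$. It is a union of two sets of size at most $s$, so by~(\ref{eq:std}) we may take $N_{\ell}=(en/s)^{2s}$.

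It remains to bound $N_{h}$. If $2^{h}\ge m$, then $f_{h}$ is constant. Otherwise $2^{h}\ge n/s$, so at most $m/2^{h}\le s/r$ indices $j\in[m-1]$ are divisible by $2^{h}$. There are at most $(en/s)^{s}m^{s}$ choices for $D$ and the restriction of $y$ to $D$. Such a choice fixes the size of each set $L_{j}(y)\cap S$. By the chain property,
\[
L_{a-1}(x)\cap S\subseteq L_{j}(y)\cap S\subseteq L_{a}(x)\cap S
\]
for an index $a$ determined by that size. This leaves at most $2^{r}$ possibilities for each $L_{j}(y)$, and at most $2^{s}$ for $f_{h}(y)$. We may therefore take
\[
N_{h}=(2enm/s)^{s}\le m^{s}(en/s)^{2s}.
\]
Lemma~\ref{lem:local} completes the proof.
\end{IEEEproof}

The two bounds differ by a factor $O(h)$, which is at most $O(\log n)$. They agree up to a constant factor if $m$ is bounded or if $\log^{2}(2n/s)=O(\log m)$. If $\log^{2}(2n/s)=o(\log m)$, they give $\red\sim s\log m$.

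\section{Constructions\label{sec:constr}}

Our first construction removes the factor $h$ when $d$ is fixed. The second approaches the capacity with efficient algorithms.

\subsection{Construction based on moments}

Let $s=d-1\ge1$. For $x\in\M$, $0\le\alpha\le s-1$, and $1\le\beta\le2s$, define the integer
\[
\mu_{\alpha,\beta}(x)=\sum_{j=1}^{m-1}j^{\alpha}\sum_{i\in L_{j}(x)}i^{\beta}.
\]
A \emph{moment code} consists of all words with prescribed values of these $2s^{2}$ moments. For $d=2$, this amounts to fixing $\sum_{i}ix_{i}$ and $\sum_{i}i^{2}x_{i}$.

Power sums are classical checks for constant weight codes~\cite{gs}, and moments are combined with a count of sign changes in deletion codes~\cite{sb}. The square polynomial below is the one used to show that cyclic polytopes are neighborly~\cite{gale}.

\begin{prop}\label{prop:moment}
A moment code has minimum distance at least $d$.
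\end{prop}
\begin{IEEEproof}
Suppose that $x$ and $y$ have the same moments and have a concordant set $S$ whose complement $D$ has size $s$. We show that $x=y$. For $0\le j\le m$, let
\begin{align*}
\phi(j)&=|L_{j}(x)\cap S|-|L_{j}(y)\cap S|\\
&=|L_{j}(y)\cap D|-|L_{j}(x)\cap D|.
\end{align*}
The second expression is a difference of two sequences that increase from $0$ to $s$. So $\phi(0)=\phi(m)=0$, and the total variation of $\phi$ is at most $2s$. If $\phi$ is not identically zero and its nonzero values change sign $c$ times, its total variation is at least $2c+2$. Hence $c\le s-1$. There is therefore a real polynomial $F$ of degree at most $s-1$ with $F(j)\phi(j)>0$ whenever $\phi(j)\ne0$.

The polynomial $P(i)=\prod_{a\in D}(i-a)^{2}$ vanishes on $D$ and is positive on $S$. Since $L_{j}(x)\cap S$ and $L_{j}(y)\cap S$ are nested, the number
\[
T_{j}=\sum_{i\in L_{j}(x)}P(i)-\sum_{i\in L_{j}(y)}P(i)
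\]
has the sign of $\phi(j)$, and it is zero if $\phi(j)=0$. The constant term of $P$ cancels in $T_{j}$. Thus $\sum_{j=1}^{m-1}F(j)T_{j}$ is a linear combination of the differences $\mu_{\alpha,\beta}(x)-\mu_{\alpha,\beta}(y)$, and so it vanishes. Its terms are nonnegative, and they are positive wherever $\phi(j)\ne0$. It follows that $\phi$ is identically zero. The nested sets are then equal, so $x$ and $y$ agree on $S$.

Finally, $\mu_{0,\beta}(x)=\sum_{i}(m-x_{i})i^{\beta}$. Hence $\sum_{i\in D}(x_{i}-y_{i})i^{\beta}=0$ for $1\le\beta\le s$. This Vandermonde system is nonsingular, so $x$ and $y$ agree on $D$.
\end{IEEEproof}

\begin{thm}\label{thm:fixed}
For $s=d-1\ge1$, we have
\[
\red\le s^{2}(3s+4)\log n.
\]
In particular, for fixed $d\ge2$, $\red=\Theta(\log n)$, with constants that do not depend on $r$.
\end{thm}
\begin{IEEEproof}
We have $0\le\mu_{\alpha,\beta}<n^{\alpha+\beta+2}$, and these exponents sum to $s^{2}(3s+4)$. So $\M$ is partitioned into at most $n^{s^{2}(3s+4)}$ moment codes. Apply Proposition~\ref{prop:moment} to the largest one. The lower bound is Lemma~\ref{lem:anticode}.
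\end{IEEEproof}

To correct $t=\lfloor s/2\rfloor$ translocations, the decoder tries every set of $t$ cells and every assignment of ranks to them. It fills the remaining places with the other cells in the order received, and then checks the moments. There are at most $(nm)^{t}$ trials, and only the stored word passes the check.

\subsection{Construction based on self-matching strings}

We adapt the indexing method of Haeupler and Shahrasbi~\cite{hs}. There an index is attached to each transmitted symbol. In our setting the index must be carried by the identities of the cells, and every rank must receive exactly $r$ cells. We use two known results. In both, the constants are fixed and the algorithms are deterministic.

\emph{Self-matching strings}~\cite[Sec.~6]{hs},~\cite{chlsw}. For each $\eta>0$ there is $c$ such that, for all large $m$, a string $\sigma\in[c]^{m}$ with the following property can be computed in polynomial time. If $j_{1}<\dots<j_{\ell}$ and $j'_{1}<\dots<j'_{\ell}$ satisfy $j_{a}\ne j'_{a}$ and $\sigma_{j_{a}}=\sigma_{j'_{a}}$ for all $a$, then $\ell<\eta m$.

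\emph{Near-MDS codes}~\cite{gi}. For $\gamma\in(0,1)$, $\eta>0$, and all large $n$, there is an $\mathbb{F}_{2}$-linear code $G\subseteq(\mathbb{F}_{2}^{\nu})^{n}$ with $\nu=O(1)$ and dimension at least $(1-\gamma-\eta)\nu n$. It can be constructed, and decoded from $\gamma n/2$ symbol errors, in polynomial time. (Lengths missing from the family are reached by merging a bounded number of adjacent symbols and padding.)

Fix $\delta,\varepsilon>0$ with $\delta+\varepsilon<1$, and set
\[
K=\lceil14/\varepsilon\rceil,\qquad\eta=1/K^{2},\qquad\gamma=\delta+12/K.
\]
Take $\sigma$ and $G$ as above, with $m$ large. Let $q$ be the largest power of $2^{\nu}$ with $cq\le\eta m$, and let $\Sigma=\mathbb{F}_{2}^{\log q}$. Stacking $(\log q)/\nu$ codewords of $G$ gives a linear code $U\subseteq\Sigma^{n}$. It corrects $\gamma n/2$ symbol errors, and
\begin{equation}
\dim U\ge(1-\delta-13/K)\,n\log q.\label{eq:dimU}
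\end{equation}

Let $m_{a}$ be the number of ranks $j$ with $\sigma_{j}=a$. Partition the cells into classes $P_{1},\dots,P_{c}$ with $|P_{a}|=rm_{a}$. A word $x\in\M$ is \emph{admissible} if $\sigma_{x_{i}}=a$ whenever $i\in P_{a}$. The ranks of an admissible word can be recovered approximately by the repeated matching procedure of~\cite{hs}.

\begin{lem}\label{lem:align}
Let $x$ be admissible, and let $\omega$ be within Ulam distance $t$ of a member of $\cl(x)$. From $\omega$ one can compute, in polynomial time, a word $z\in[m]^{n}$ that differs from $x$ in at most $t+3n/K$ cells.
\end{lem}
\begin{IEEEproof}
An \emph{alignment} is a partial map $z$ from cells to ranks that is nondecreasing along $\omega$, uses each rank at most $r$ times, and has $\sigma_{z_{i}}=a$ for every $i\in P_{a}$ in its domain. A largest alignment on a given set of cells can be found by computing a longest common subsequence of two strings. One lists the classes of these cells in the order $\omega$. The other is $\sigma$ with each letter repeated $r$ times.

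The algorithm runs for $K$ rounds. In each round it finds a largest alignment on the cells not yet assigned, with all ranks available afresh, and assigns the aligned cells accordingly. Cells left at the end receive arbitrary ranks.

There is a set $S$ of at least $n-t$ cells on which $x$ is nondecreasing along $\omega$. The restriction of $x$ to any subset of $S$ is an alignment. So if $\lambda$ cells of $S$ are left at the end, every round assigned at least $\lambda$ cells. Hence $\lambda\le n/K$.

Let $B$ be the set of cells of $S$ that receive a wrong rank in one given round. Choose a maximal $B'\subseteq B$ on which both $x$ and $z$ are injective. Along $\omega$, both are strictly increasing on $B'$, with $x_{i}\ne z_{i}$ and $\sigma_{x_{i}}=\sigma_{z_{i}}$. Thus $|B'|<\eta m$. By maximality, each cell of $B$ shares its $x$-value or its $z$-value with a cell of $B'$. Therefore $|B|\le2r|B'|\le2\eta n$. In total, at most $t+n/K+2K\eta n=t+3n/K$ cells are wrong.
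\end{IEEEproof}

To be written into the ranks, a word $u\in\Sigma^{n}$ must use all symbols about equally often in each class. Let $n_{a,v}(u)$ count the cells $i\in P_{a}$ with $u_{i}=v$, and put
\[
\Psi(u)=\sum_{a\in[c]}\sum_{v\in\Sigma}\bigl(n_{a,v}(u)-|P_{a}|/q\bigr)^{2}.
\]

\begin{lem}\label{lem:balance}
In polynomial time one can find $w\in\Sigma^{n}$ and a subspace $W\subseteq U$ with $|W|\le2n^{3}$ such that every coset of $W$ contained in $w+U$ has a member $u$ with $\Psi(u)\le n$.
\end{lem}
\begin{IEEEproof}
Expanding the squares gives
\[
\Psi(u)=\frac{1}{q}\sum_{a}\sum_{i,i'\in P_{a}}\ \sum_{\xi\in\Sigma\setminus\{0\}}(-1)^{\xi\cdot(u_{i}+u_{i'})}.
\]
At most $n^{2}q\le n^{3}$ linear forms $\xi\cdot(u_{i}+u_{i'})$ occur. Call a form \emph{active} if it is not identically zero on $U$. An active form equals one at a random element of $U$ with probability $1/2$. Given any set of active forms, the method of conditional expectations, applied to the coordinates in a basis of $U$, therefore finds an element at which at least half of them equal one. Discard those forms and repeat. After at most $1+3\log n$ steps no active form remains. Let $W$ be the span of the elements found.

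A term of $\Psi$ with an active form averages to zero on every coset of $W$. All other terms are constant on the cosets of $U$. Hence, for any $w$, all cosets of $W$ in $w+U$ give the same average $\bar\Psi(w)$ of $\Psi$. For uniform $w\in\Sigma^{n}$, only the terms with $i=i'$ contribute to the expectation, so $E[\bar\Psi(w)]\le n$. Moreover, $\bar\Psi(w)$ is a sum of polynomially many known terms, each involving at most two coordinates of $w$. Conditional expectations thus yield $w$ with $\bar\Psi(w)\le n$.
\end{IEEEproof}

\begin{thm}\label{thm:explicit}
Fix $\delta,\varepsilon>0$ with $\delta+\varepsilon<1$. There is $m_{0}$ such that for all $m\ge m_{0}$ and all $r\ge1$, there is a code $C\subseteq\M$ with
\[
\log|C|\ge(1-\delta-\varepsilon)\,n\log m
\]
that corrects $\lceil\delta n/2\rceil$ translocations, and so has minimum distance greater than $\delta n$. Its construction, encoding, and decoding take deterministic time polynomial in $n$.
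\end{thm}
\begin{IEEEproof}
Give each rank $j$ a label $\tau_{j}\in\Sigma$, so that the number $m_{a,v}$ of ranks with $(\sigma_{j},\tau_{j})=(a,v)$ is within one of $m_{a}/q$. The messages are the cosets of $W$ in $w+U$ from Lemma~\ref{lem:balance}.

To encode a coset, search it for a word $u$ with $\Psi(u)\le n$. For each pair $(a,v)$, take $\min\{n_{a,v}(u),rm_{a,v}\}$ cells $i\in P_{a}$ with $u_{i}=v$, and place them in the ranks with $(\sigma_{j},\tau_{j})=(a,v)$. Put the other cells of $P_{a}$ in the remaining places of the ranks with $\sigma_{j}=a$. The result is an admissible word $x$. By the Cauchy--Schwarz inequality and $cq\le\eta m$, the number of cells with $\tau_{x_{i}}\ne u_{i}$ is at most
\[
\sum_{a,v}|n_{a,v}(u)-rm_{a,v}|\le\sqrt{cq\,\Psi(u)}+cqr\le\frac{2n}{K}.
\]

To decode, compute $z$ by Lemma~\ref{lem:align} with $t=\lceil\delta n/2\rceil$. For $n\ge K$, the word $(\tau_{z_{1}},\dots,\tau_{z_{n}})$ differs from $u$ in at most $t+5n/K\le\gamma n/2$ cells. Subtracting $w$ and decoding $U$ recovers $u$, and with it the message.

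In particular, distinct messages have distinct codewords, so $\log|C|\ge\dim U-1-3\log n$. Since $\log q\ge\log m-O(1)$, (\ref{eq:dimU}) gives $\log|C|\ge(1-\delta-14/K)n\log m$ for large $m$.
\end{IEEEproof}

\section{Conclusion\label{sec:concl}}

Multipermutation codes have the same capacity $(1-\rho)(1-\delta)$ in the Ulam metric as was found in~\cite{fm} for the Hamming metric, and polynomial-time codes approach it. The two metrics behave differently for a fixed number $m$ of ranks, where the Ulam rate vanishes at $(1-1/m)^{2}$.

Our description of the redundancy is not complete. Its order is $s\log(nm/s)$ when $s=d-1$ is bounded, when $m$ is bounded, and when $\log^{2}(2n/s)=O(\log m)$. We have neither proved nor disproved that this is the order for all parameters. For example, when $r=2$ and $s=\lfloor\sqrt{n}\rfloor$, our bounds are $\Omega(s\log n)$ and $O(s\log^{2}n)$. We have also not determined the coefficient of $\log n$ for fixed $d$.

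\end{document}
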